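# The Series Product at Small Delay: Unbounded Components and the Exact Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The series product describes two open quantum systems connected by a field that takes no time to travel between them. We derive this rule, and the general feedback reduction rule under a small gain condition, as the limit of connections with delays of order $\tau$. The components may have unbounded operators and need not commute. The network converges weakly under the standard core condition on the closed loop. If the unconnected system conserves probability, it converges strongly exactly when the closed loop does too. Under moment bounds on the limit alone, the reduced state has error $O(\tau)$ and the joint state of system and field has error $O(\sqrt\tau)$, and we find the exact leading term of the latter. For a series connection, the part of this error that accumulates in time is given by an explicit commutator. Examples include optical and measurement feedback, a connection that explodes in the limit, and thermal inputs.

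**Keywords:** Quantum control, quantum networks, series product, feedback, time delay, unbounded operators.

## 1 Introduction

Block diagram calculations treat the wires between components as instantaneous. For quantum networks the basic calculation is the series product of Gough and James [1], which generalizes the cascade rule of Gardiner and Carmichael [2, 3]:

$$\mathbf G_2\triangleleft\mathbf G_1=\big(\mathbf S_2\mathbf S_1,\ \mathbf L_2+\mathbf S_2\mathbf L_1,\ H_1+H_2+\mathrm{Im}\{\mathbf L_2^\dagger\mathbf S_2\mathbf L_1\}\big). \tag{1}$$

Their *principle of series connections* [1, Theorem 5.5] says that (1) describes the system obtained by feeding the output of $\mathbf G_1$ into $\mathbf G_2$. The two may share degrees of freedom, which is how feedback enters. A real connection has a delay $\tau>0$, so the principle is a statement about a limit. The purpose of this paper is to establish that limit for unbounded components, such as optical cavities, and to calculate its error.

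The proof in [1] replaces the field by a beam of qubits, assumes bounded operators, and gives weak convergence without a rate. The rule for general networks was derived in [4] for bounded operators, conditionally on a self-adjointness conjecture. Product formulas for (1) with bounded coefficients appear in [5, 6], but do not model a delay line. Bouten and Gough [7] recently gave an unconditional definition of delayed networks, and Bouten [8] showed that it is stable under limits of the components at fixed delay.

The closest result is Bouten's theorem [9] that a cascade of two *independent, bounded* components converges strongly to (1). Its proof is an exact factorization that uses the commutativity of the components, and no rate is given. Born–Markov error bounds are also known [10, 11]. They concern the reduced state of a system coupled linearly to a Gaussian bath through bounded operators.

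We go beyond these results in three ways.

1. Theorem 4.3 proves the zero delay limit for unbounded, noncommuting components, with operator-valued scattering, beamsplitter loops and arbitrary fixed ratios of delays. It also determines when the convergence is strong.
2. Theorem 4.4 gives the orders $\sqrt\tau$ and $\tau$ for the joint and reduced states, with the exact leading term for the joint state. The bounds do not grow exponentially in time, and no moment bound on the delayed network is assumed.
3. Theorem 4.5 evaluates the leading term for a series connection. If $\Psi_\tau$ and $\psi$ are the delayed and ideal states and there is no scattering, then for $t>0$

$$\|\Psi_\tau(t)-\psi(t)\|^2=\tau\Big(\|L_1\psi(0)\|^2+\|L_1\psi(t)\|^2+\int_0^t\|[L_1,L_2]\psi(s)\|^2ds\Big)+O(\tau^{3/2}).$$

We use associated semigroups [12] and Kurtz's method of perturbed test vectors [13], which was applied to quantum stochastic models in [14]. The main new step is to choose the perturbations so that the leading error made in each time step lies in the incoming field. It is then orthogonal to all earlier errors, and the errors add in squares.

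Section 2 discusses the classical analog, and section 3 describes the models. The main results are in section 4 and examples in section 5. Proofs are given in the appendices.

*Notation.* An asterisk denotes the adjoint of an operator or the conjugate of a number, and a dagger the conjugate transpose of an operator matrix. We write $\mathrm{Re}\,Y=(Y+Y^*)/2$ and $\mathrm{Im}\,Y=(Y-Y^*)/2i$. The symbol $\odot$ denotes the algebraic tensor product. In a Fock space, $\Omega$ is the vacuum and $|f\rangle$ an exponential vector. Partial matrix elements are written $\langle g|Y|f\rangle$. Vacuum factors are often omitted.

## 2 Classical Linear Systems

Two linear systems in series with a delay have transfer function $\mathcal G_2(s)e^{-s\tau}\mathcal G_1(s)$. The delay can be moved to the output, and so it does little harm. Closing a loop around a direct feedthrough matrix $D$ produces the factor $(I-e^{-s\tau}D)^{-1}$. Invertibility of $I-D$ does not then guarantee stability for small $\tau$ [15]. For this reason we impose a small gain condition on algebraic loops.

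The quantum case has a further feature, which we describe informally here. Without delay, each photon meets both components before the next one meets either. With delay, a second photon may leave the first component while the first photon is still in transit. The operators then act in a different order. Such pairs occur at a rate proportional to $\tau$, and this is the origin of the commutator in the error.

## 3 Open Quantum Stochastic Models

Let $\mathsf H$ be a separable Hilbert space with a dense subspace $\mathsf D$. A system with $\nu$ channels has parameters $\mathbf G=(\mathbf S,\mathbf L,H)$. Here $\mathbf S$ is unitary on $\mathsf H^\nu$, $\mathbf L$ is a column of operators, and $H$ is symmetric. We assume that all entries and their adjoints map $\mathsf D$ into itself. The *drift* $K=-\frac12\mathbf L^\dagger\mathbf L-iH$ satisfies the energy identity

$$2\,\mathrm{Re}\langle u,Ku-\mathbf L^\dagger\mathbf Sz\rangle+\|\mathbf Lu+\mathbf Sz\|^2=\|z\|^2,\qquad u\in\mathsf D,\ z\in\mathsf D^\nu. \tag{2}$$

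Let $\mathsf F_{[s,t]}$ be the boson Fock space over $L^2([s,t];\mathbb C^\nu)$. We use a weak form of the Hudson–Parthasarathy equation [16].

**Definition 3.1** (Realization). A *realization* of $\mathbf G$ is a family of contractions $V(t,s)$ on $\mathsf H\otimes\mathsf F_{[s,t]}$, covariant under time shifts, with $V(s,s)=I$ and $V(t,s')=V(t,s)V(s,s')$, such that

$$\frac d{dt}\Big|_{t=0}\langle\mathbf c1_{[0,t]}|V(t,0)|\mathbf d1_{[0,t]}\rangle u=K^{\mathbf{cd}}u,\qquad K^{\mathbf{cd}}=K-\mathbf L^\dagger\mathbf{Sd}+\mathbf c^\dagger(\mathbf L+\mathbf{Sd}),$$

for all $u\in\mathsf D$ and $\mathbf c,\mathbf d\in\mathbb C^\nu$. It is *conservative* if every $V(t,s)$ is an isometry. We write $V(t)=V(t,0)$.

The partial matrix elements in this definition form strongly continuous semigroups whose generators extend $K^{\mathbf{cd}}$. For bounded parameters, the usual unitary solution is a realization.

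We say that $\mathsf D$ is a *core* for $K$ if $(\mu-K)\mathsf D$ is dense for $\mu>0$. This is the standard condition for the parameters to determine the dynamics [17]. When $\mathbf L=0$ it reduces to the usual requirement that $H$ generate a unique evolution.

For error bounds we need a measure of regularity. A self-adjoint $N\ge I$ is a *reference operator* for $\mathbf G$ if the following hold:

- $\mathsf D=\bigcap_r\operatorname{dom}N^r$;
- $H$, the entries of $\mathbf L$ and their adjoints are continuous on $\mathsf D$ for the family of norms $\|u\|_r=\|N^ru\|$;
- $N^r\mathbf SN^{-r}$ is bounded for every integer $r$.

One may take $N=I$ for bounded parameters and $N=1+a^*a$ for a cavity mode. The following criterion, of the type found in [18, 19], will verify our hypotheses in examples.

**Proposition 3.2.** *Let $N$ be a reference operator. Suppose that for each integer $r\ge1$ and each $\mathbf d\in\mathbb C^\nu$ there is a constant $b(r,\mathbf d)$ such that*

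$$2\,\mathrm{Re}\langle N^ru,N^r(K-\mathbf L^\dagger\mathbf{Sd})u\rangle+\|(\mathbf L+\mathbf{Sd})u\|_r^2\le b(r,\mathbf d)\|u\|_r^2,\qquad u\in\mathsf D. \tag{3}$$

*Then $\mathsf D$ is a core for $K$, and $\mathbf G$ has a conservative realization with $\|V(t)u\otimes\Omega\|_r\le e^{b(r,0)t/2}\|u\|_r$.*

A proof is given in Appendix E.

## 4 Delayed Connections and the Zero Delay Limit

### 4.1 Definitions

Divide the channels into $\nu_e$ external ones and $\nu_i$ internal ones, so that

$$\mathbf S=\begin{pmatrix}\mathbf S_{ee}&\mathbf S_{ei}\\ \mathbf S_{ie}&\mathbf S_{ii}\end{pmatrix},\qquad\mathbf L=\begin{pmatrix}\mathbf L_e\\ \mathbf L_i\end{pmatrix}.$$

Internal output $j$ is connected to internal input $j$ by a line with delay $\tau\ell_j$. The numbers $\ell_j\ge1$ are fixed, and $\boldsymbol\ell=\operatorname{diag}(\ell_j)$.

The lines have Fock space $\mathsf F_\ell$ over $\bigoplus_jL^2[0,\ell_j]$. The coordinate $y$ is the time remaining until arrival, in units of $\tau$. The external channels have Fock space $\mathsf F_e$ over $L^2(\mathbb R_+;\mathbb C^{\nu_e})$.

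**Definition 4.1** (Delayed network). Let $V$ be a realization of $\mathbf G$. A step from time $t$ to $t+\theta\tau$, with $\theta\le1$, consists of three operations.

1. Apply $V(t+\theta\tau,t)$, using the part $y\in[0,\theta]$ of each line as the internal input.
2. Move the rest of each line from $y$ to $y-\theta$.
3. Place the internal output in the vacated part $[\ell_j-\theta,\ell_j]$, keeping its time order.

The product of the steps from $0$ to $t$ is the contraction $U_\tau(t)$ on $\mathsf H\otimes\mathsf F_e\otimes\mathsf F_\ell$.

By the composition law for $V$, the product does not depend on the subdivision. This is the construction of [7], with the lines kept as a separate factor.

For an integer $r$, we say that the *small gain condition* $\mathrm{SG}(r)$ holds if there is an invertible scalar matrix $\boldsymbol\omega$, commuting with $\boldsymbol\ell$, such that

$$\|\boldsymbol\omega N^r\mathbf S_{ii}N^{-r}\boldsymbol\omega^{-1}\|<1. \tag{4}$$

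The condition $\mathrm{SG}(0)$ does not involve $N$. If $\mathbf S_{ii}$ is strictly triangular, a diagonal $\boldsymbol\omega$ with rapidly varying entries gives (4) for each $r$. This covers all the reducible networks of [1]. A simple loop closed by a partially transmitting beamsplitter also satisfies (4).

**Definition 4.2** (Feedback reduction [4]). Assume $\mathrm{SG}(0)$, and assume that the entries of $(I-\mathbf S_{ii})^{-1}$ and their adjoints preserve $\mathsf D$. Put $\mathbf X=(I-\mathbf S_{ii})^{-1}\mathbf L_i$. The closed loop $\mathbf G_{cl}$ has parameters

$$\mathbf S_{cl}=\mathbf S_{ee}+\mathbf S_{ei}(I-\mathbf S_{ii})^{-1}\mathbf S_{ie},\qquad\mathbf L_{cl}=\mathbf L_e+\mathbf S_{ei}\mathbf X,$$

$$H_{cl}=H+\mathrm{Im}\{(\mathbf L_e^\dagger\mathbf S_{ei}+\mathbf L_i^\dagger\mathbf S_{ii})\mathbf X\}.$$

The assumption on $\mathsf D$ is automatic if $\mathbf S_{ii}$ is scalar or strictly triangular, or if $\mathrm{SG}(r)$ holds for all $r$.

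For $u\in\mathsf D$ and $\zeta\in\mathsf D^{\nu_e}$, define

$$\xi=\mathbf Xu+(I-\mathbf S_{ii})^{-1}\mathbf S_{ie}\zeta,\qquad\eta=\mathbf L_{cl}u+\mathbf S_{cl}\zeta,\qquad z=(\zeta,\xi). \tag{5}$$

Then

$$\mathbf Lu+\mathbf Sz=(\eta,\xi),\qquad Ku-\mathbf L^\dagger\mathbf Sz=K_{cl}u-\mathbf L_{cl}^\dagger\mathbf S_{cl}\zeta. \tag{6}$$

The first identity follows by substitution. For the second, cancel $\|\xi\|^2$ in (2) and compare coefficients. This identifies the coefficient of $\zeta$ and the real part of the coefficient of $u$. The imaginary part is the definition of $H_{cl}$. The same comparison, applied to $\mathbf S$ and to $\mathbf S^\dagger$, shows that $\mathbf S_{cl}$ is unitary.

### 4.2 Feedback

We now state the convergence theorem.

**Theorem 4.3** (Zero Delay Limit). *In the setting of Definition 4.2, let $V$ be any realization of $\mathbf G$, and suppose that $\mathsf D$ is a core for $K_{cl}$. Then $\mathbf G_{cl}$ has exactly one realization $W$, and for every $\Phi\in\mathsf H\otimes\mathsf F_e$,*

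$$U_\tau(t)(\Phi\otimes\Omega)\longrightarrow W(t)\Phi\otimes\Omega\qquad(\tau\to0)$$

*weakly, uniformly on bounded time intervals. If $W$ is conservative, the convergence is in norm, with the same uniformity. Conversely, if $V$ is conservative and the convergence is in norm for all $\Phi$ and $t$, then $W$ is conservative.*

A proof is given in Appendix B. The limit does not depend on $\boldsymbol\ell$ or on the choice of $V$. Subsection 5.3 shows that $W$ can fail to be conservative when $V$ is conservative.

### 4.3 The Error

Fix a unit vector $u\in\mathsf D$ and take the fields in the vacuum. Put

$$\psi(t)=W(t)(u\otimes\Omega),\qquad\Psi_\tau(t)=U_\tau(t)(u\otimes\Omega\otimes\Omega).$$

Let $\rho(t)$ and $\rho_\tau(t)$ be the corresponding reduced density operators on $\mathsf H$.

**Theorem 4.4** (Error of the Zero Delay Model). *Let $N$ be a reference operator for $\mathbf G$, and assume $\mathrm{SG}(r)$ for all integers $r$. Let $V$ be a conservative realization of $\mathbf G$, and $W$ a realization of $\mathbf G_{cl}$. Suppose that, for some $t_*\le\infty$,*

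$$\sup_{t<t_*}\|\psi(t)\|_r<\infty\quad\text{for every }r. \tag{7}$$

*Then there are constants $b,\alpha>0$ such that, for $0<\tau\le1$ and $0\le t<t_*$,*

$$\Big|\,\|\Psi_\tau(t)-\psi(t)\otimes\Omega\|^2-\tau\mathcal E(t)\Big|\le b\big[(\tau+\tau t)^{3/2}+\tau e^{-\alpha t/\tau}\big], \tag{8}$$

$$\|\rho_\tau(t)-\rho(t)\|_{\mathrm{tr}}\le b\,\tau(1+t). \tag{9}$$

*Here*

$$\mathcal E(t)=\|\boldsymbol\ell^{1/2}\mathbf Xu\|^2+\|\boldsymbol\ell^{1/2}\mathbf X\psi(t)\|^2+\int_0^t\|\mathbf C\psi(s)\|^2ds, \tag{10}$$

*where $\mathbf C$ is the two-photon operator $R_2$ defined in (C.2). It depends only on $\mathbf S$, $\mathbf L$ and $\boldsymbol\ell$.*

The proof is given in Appendix C. The first term of (10) arises because the lines start empty. The second counts the photons in transit at time $t$. The third accumulates over the whole evolution.

Both orders are attained. For the joint state this follows from (8) whenever $\mathcal E(t)>0$. For the reduced state, the lines deliver only vacuum up to time $\tau$. Hence $\rho_\tau(\tau)-\rho(\tau)$ has exact order $\tau$ whenever the open and closed loop Lindblad generators act differently on the initial state.

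### 4.4 Series Connections and Cascades

Consider $\mathbf G_1\boxplus\mathbf G_2$, in which the two components act on separate channels of equal dimension and have total Hamiltonian $H_1+H_2$. Connect output 1 to input 2 with delay $\tau$. After the outputs are relabeled, this is the network with

$$\mathbf S=\begin{pmatrix}0&\mathbf S_2\\ \mathbf S_1&0\end{pmatrix},\qquad\mathbf L=\begin{pmatrix}\mathbf L_2\\ \mathbf L_1\end{pmatrix},\qquad\boldsymbol\ell=I.$$

Since $\mathbf S_{ii}=0$, the small gain conditions hold, $\mathbf X=\mathbf L_1$, and $\mathbf G_{cl}=\mathbf G_2\triangleleft\mathbf G_1$.

**Theorem 4.5** (Principle of Series Connections, with Error Term). *For this network, Theorems 4.3 and 4.4 hold with limit $\mathbf G_2\triangleleft\mathbf G_1$ and*

$$\mathcal E(t)=\|\mathbf L_1u\|^2+\|\mathbf L_1\psi(t)\|^2+\sum_{j,k}\int_0^t\|C_{jk}\psi(s)\|^2ds,$$

*where*

$$C_{jk}=[L_{1,k},L_{2,j}]+\sum_l\,[L_{1,k},S_{2,jl}]\,L_{1,l}. \tag{11}$$

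The calculation is given in Appendix D.

**Remark 4.6.** For a cascade of independent components, $C_{jk}=0$ and only the two boundary terms remain. This is consistent with the factorization in [9]. For feedback the integral need not vanish. Suppose (7) holds with $t_*=\infty$, and the time average of $\sum_{j,k}\|C_{jk}\psi(s)\|^2$ tends to $\kappa_0>0$. Then (8) shows that the squared error is asymptotic to $\kappa_0\tau t$ throughout the range $1\ll t\ll1/\tau$.

## 5 Examples

In the first three examples the system is a cavity mode, with $N=1+a^*a$, and $\mathbf S$ commutes with $N$. The left side of (3) then equals

$$\langle u,\mathcal L(N^{2r})u\rangle+2\,\mathrm{Re}\langle\mathbf{Sd}u,[N^{2r},\mathbf L]u\rangle+|\mathbf d|^2\|u\|_r^2,$$

where $\mathcal L(Y)=i[H,Y]+\mathrm{Re}(\mathbf L^\dagger[Y,\mathbf L])$.

Say that an operator has *order* $k$ if it is a finite sum of shifts of the number states $e_n$ with weights $O(n^k)$. An operator of order $2r$ has quadratic form bounded by a multiple of $\|u\|_r^2$. The commutator of $N^{2r}$ with a monomial of degree $p$ in $a,a^*$ has order $2r-1+p/2$.

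It follows that (3) holds when two conditions are met. Each coupling is linear in $a,a^*$, up to a unitary function of $N$. The Hamiltonian is a quadratic polynomial in $a,a^*$ plus any real polynomial in $N$.

In subsections 5.1 and 5.2 we take $H$ of this form, so Kerr nonlinearities are allowed. Proposition 3.2 then applies to both the open and the closed loop. All our theorems therefore hold on every bounded time interval.

### 5.1 All-Optical Feedback

In the scheme of Wiseman and Milburn [20], light leaves one mirror of a cavity and returns to the other with phase $\phi$. Thus

$$\mathbf G_1=(e^{i\phi},e^{i\phi}\sqrt\gamma\,a,H),\qquad\mathbf G_2=(1,\sqrt\gamma\,a,0).$$

The limit is $(e^{i\phi},(1+e^{i\phi})\sqrt\gamma\,a,H+\gamma\sin\phi\,a^*a)$. The commutator (11) vanishes, and

$$\mathcal E(t)=\gamma\big(\langle a^*a\rangle_0+\langle a^*a\rangle_t\big).$$

The leading error does not accumulate, even though the dynamics may be nonlinear.

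### 5.2 Direct Measurement Feedback

Wiseman's measurement feedback schemes [21] are represented in [1] as series connections. Take $\mathbf G_1=(1,\sqrt\gamma\,a,H)$.

For quadrature feedback, $\mathbf G_2=(1,-iF,0)$. If $F=\lambda a^*+\lambda^*a$, then $C=-i\sqrt\gamma\,\lambda$. The accumulated term is $\gamma|\lambda|^2t$, whatever the state.

For photon counting feedback, $\mathbf G_2=(e^{-iF},0,0)$. If $F=\phi\,a^*a$, then $C=\gamma(e^{-i\phi}-1)e^{-iF}a^2$. The accumulated term is

$$4\gamma^2\sin^2(\phi/2)\int_0^t\langle a^{*2}a^2\rangle_s\,ds .$$

In both cases, (9) shows that the Markovian feedback master equation is accurate to $O(\tau)$ in trace norm.

### 5.3 An Explosive Connection

Take

$$\mathbf G_1=\big(1,\ a^{*2}+2a^2,\ i(a^4-a^{*4})\big),\qquad\mathbf G_2=(1,-2a^2,0).$$

For $\mathbf G_1\boxplus\mathbf G_2$ we find

$$\mathcal L(N)=2a^2a^{*2}-16a^{*2}a^2-4(a^4+a^{*4})\le6a^2a^{*2}-12a^{*2}a^2,$$

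which is bounded above. Moreover, $\mathcal L(N^{2r})-2rN^{r-1/2}\mathcal L(N)N^{r-1/2}$ and $[N^{2r},\mathbf L]$ have order $2r$. So (3) holds, and the delayed network conserves probability for every $\tau>0$.

On the other hand, $\mathbf G_2\triangleleft\mathbf G_1=(1,a^{*2},0)$. Its drift is diagonal, with $Ke_n=-\frac12q_ne_n$ and $q_n=(n+1)(n+2)$. Hence $\mathsf D$ is a core.

Solving the linear equation (A.2) below for $\Phi=e_n$ gives

$$W(t,s)e_n=e^{-q_n(t-s)/2}e_n+\sqrt{q_n}\int_s^te^{-q_n(x-s)/2}\,dA^*(x)\,W(t,x)e_{n+2}.$$

The squared norm of the $p$-photon component of $W(t)e_0$ is therefore the probability of exactly $p$ jumps in a birth process with rates $q_0,q_2,q_4,\dots$. Since $\sum1/q_n<\infty$, this process explodes, as in the well-known example of Davies [22]. So $W$ is not conservative. By Theorem 4.3, the delayed network converges weakly to the series product but does not converge strongly.

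### 5.4 Thermal and Squeezed Inputs

A Gaussian white noise can be written $B=\sum_k(\alpha_kA_k+\beta_kA_k^*)$ in terms of vacuum fields, with

$$\sum|\alpha_k|^2=n_0+1,\qquad\sum|\beta_k|^2=n_0,\qquad\sum\alpha_k\beta_k=m_0 .$$

A coupling $L\,dB^*-L^*dB$ corresponds to vacuum couplings $\alpha_k^*L-\beta_kL^*$. Delaying $B$ amounts to delaying every $A_k$.

Connect two components without scattering in series, with the line initially in the same Gaussian state. Suppose that Theorem 4.3 applies to the vacuum parameters, as it always does for bounded operators. The limit then couples to $B$ through $L_1+L_2$. Its Hamiltonian is

$$\begin{aligned}&H_1+H_2+\mathrm{Im}\sum_k(\alpha_kL_2^*-\beta_k^*L_2)(\alpha_k^*L_1-\beta_kL_1^*)\\&\qquad=H_1+H_2+\mathrm{Im}\big\{L_2^*L_1+n_0[L_2^*,L_1]+m_0^*[L_1,L_2]\big\}.\end{aligned} \tag{12}$$

For instance, the atomic couplings $L_1=\sigma_-$ and $L_2=i\sigma_-$ give the extra term $-n_0\sigma_z$.

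Gough and James [23] obtained the thermal term in (12) by the same algebra. They rejected it in favor of a rule that is independent of the input state. Our theorem shows that the term is present when the noise is exactly white and a true delay tends to zero. Their rule therefore does not describe this limit when the extra term is nontrivial. An area correction caused by a vanishing lag is also known for classical signals [24].

## 6 Conclusion

We have derived the series product and the feedback reduction rule from delayed networks of unbounded components. We have also characterized strong convergence and found the leading error. The small gain condition is sufficient, and we do not claim that it is necessary. The ratios of the delays are fixed, and the error formula is for inputs represented by vacuum fields. Removing these restrictions is left for future work.

## Appendix A. One Step of the Network

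In the appendices, $\epsilon=\sqrt\tau\le1$. Measuring time in units of $\tau$ turns $V$ into a realization $V^\epsilon$ of $(\mathbf S,\epsilon\mathbf L,\epsilon^2H)$. Wave functions are written in time order, so $|f\rangle$ has components $f(x_1)\otimes\dots\otimes f(x_p)$ for $x_1<\dots<x_p$. A *word* is a product of entries of the parameters and their adjoints.

**Lemma A.1.** *For all integers $p,q\ge0$ there is a finite list of words $w$ such that*

$$\Big\|V^\epsilon(\theta,0)\Phi-\sum_{j\le q}\epsilon^jV_j\Phi\Big\|\le\epsilon^{q+1}\sum_w\|w\Phi\| \tag{A.1}$$

*for all $\theta\le1$ and all $\Phi\in\mathsf D\odot\mathsf F_{[0,\theta]}$ with at most $p$ photons. The same holds with an auxiliary Hilbert space factor.*

*The $V_j$ are finite sums of words tensored with contractions. They are obtained by multiplying the following factors in time order, with later factors on the left, and integrating over the unspecified times. Each incoming photon is either scattered ($\mathbf S$) or absorbed ($-\epsilon\mathbf L^\dagger\mathbf S$). Any number of emissions ($\epsilon\mathbf L$) and drifts ($\epsilon^2K$) are inserted. In particular, $V_j$ changes the photon number by one of $-j,-j+2,\dots,j$.*

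*Proof.* Let $P_x$ project onto states with no photon before time $x$. Let $D_x\Phi$ be the amplitude for the first photon to be at $x$, with that photon removed. If $y_x$ has no photon before $x$, let $\int d\mathbf A^\dagger(x)y_x$ be the vector obtained by inserting a first photon at $x$. On intervals of length at most one,

$$\int\|P_x\Phi\|^2dx\le\|\Phi\|^2,\qquad\int\|D_x\Phi\|^2dx\le\|\Phi\|^2,\qquad\Big\|\int d\mathbf A^\dagger(x)y_x\Big\|^2=\int\|y_x\|^2dx .$$

We claim that any realization satisfies, for $\Phi\in\mathsf D\odot\mathsf F_{[s,t]}$,

$$\begin{aligned}V(t,s)\Phi=P_t\Phi&+\int_s^tV(t,x)\big(KP_x\Phi-\mathbf L^\dagger\mathbf SD_x\Phi\big)dx\\&+\int_s^td\mathbf A^\dagger(x)\,V(t,x)\big(\mathbf LP_x\Phi+\mathbf SD_x\Phi\big).\end{aligned} \tag{A.2}$$

This is a backward version of the Attal–Meyer form of the equation [25]. The integrals exist because $V(t,x)$ is strongly continuous in $x$. Indeed, $V(x',x)\to I$ weakly as $x'-x\to0$, and hence strongly by contractivity.

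To prove (A.2), take $\Phi=u\otimes|f\rangle$ and test against $v\otimes|g\rangle$, where $f,g$ are step functions. By the semigroup property, the function

$$x\mapsto\big\langle v\otimes|g\rangle,\ V(t,x)\,u\otimes|f1_{[x,t]}\rangle\big\rangle$$

is continuous and piecewise differentiable. Its derivative is the same expression with $u$ replaced by $-K^{g(x)f(x)}u$. Integrating gives the tested form of (A.2). For fixed $u$, both sides of (A.2) are bounded linear maps of the Fock vector. The claim follows by density.

Now apply (A.2) to $V^\epsilon$, and substitute it into itself until every term containing $V^\epsilon$ has $p+q+1$ factors. A scattering factor removes one incoming photon, and every other factor carries at least one power of $\epsilon$. So each nonzero term containing $V^\epsilon$ carries at least $\epsilon^{q+1}$.

By the three norm relations and contractivity, a term of order $j$ with word $w$ has norm at most $\epsilon^j\|w\Phi\|$. The terms without $V^\epsilon$ give the stated rule. An auxiliary factor does not affect the argument. ∎

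Call the external Fock space over one unit of time a *bin*. Let $M_\epsilon$ be a full step of the network, acting on the system, the lines and one bin. It is $V^\epsilon(1,0)$ followed by a relabeling of positions. Lemma A.1 therefore gives an expansion $M_\epsilon=M_0+\epsilon M_1+\cdots$.

The operator $M_0$ applies $\mathbf S$ to the arriving photons in order. It is unitary and preserves photon number, and $M_\epsilon\to M_0$ strongly.

Write $[\zeta,\xi]$ for the one-photon vector with constant amplitude $\zeta$ on the bin and constant amplitude $\xi$ on the lines. With $\xi,\eta$ as in (5), Lemma A.1 and (6) give

$$M_\epsilon\big(u+\epsilon[\zeta,\xi]\big)=u+\epsilon[\eta,\xi]+\epsilon^2\big(K_{cl}u-\mathbf L_{cl}^\dagger\mathbf S_{cl}\zeta\big)+\epsilon^2\chi+O(\epsilon^3), \tag{A.3}$$

where $\chi$ is a two-photon vector. The terms of order zero and one have the same form for a shorter step.

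Let $T=\langle\Omega|M_0|\Omega\rangle$, with the matrix element taken over the bin. Let $U^{(j)}$ denote $j$ steps of $M_0$ with vacuum input. Let $\Pi$ project onto states with at least one photon in the lines.

**Lemma A.2.** *Assume $\mathrm{SG}(r)$. On states with at most $p$ photons, there are constants $b,\alpha>0$ such that*

$$\|N^rU^{(j)}N^{-r}\|\le b,\qquad\|\Pi N^rU^{(j)}N^{-r}\|\le be^{-\alpha j}.$$

*In particular, $\|N^rT^jN^{-r}\|\le be^{-\alpha j}$ on states with between $1$ and $p$ photons.*

*Proof.* Conjugation by $N^r$ replaces $\mathbf S$ by $N^r\mathbf SN^{-r}$. At time $j$, give a photon at line position $y$ the matrix weight $e^{\alpha(j+y)}\boldsymbol\omega$. Give a photon that has left the network the weight $\delta>0$. Use the product of these weights for several photons.

Weights do not change in flight. A scattering at time $s\ge0$ acts on the weighted wave function by

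$$N^r\begin{pmatrix}\delta e^{-\alpha s}\,\mathbf S_{ei}\,\boldsymbol\omega^{-1}\\ e^{\alpha\boldsymbol\ell}\,\boldsymbol\omega\,\mathbf S_{ii}\,\boldsymbol\omega^{-1}\end{pmatrix}N^{-r}.$$

By (4), this is a contraction for small $\delta,\alpha>0$. The weighted norm therefore does not increase.

The initial weights are bounded, and all weights have bounded inverses. The inverse weight of a photon still in a line is $O(e^{-\alpha j})$. This proves the two estimates. The last statement follows from $T^j=\langle\Omega|U^{(j)}$ and conservation of photon number. ∎

## Appendix B. Proof of Theorem 4.3

Fix $\mathbf c,\mathbf d\in\mathbb C^{\nu_e}$, and let $\varpi_{\mathbf d}$ be the normalized coherent vector with amplitude $\epsilon\mathbf d$ on a bin. Put

$$Q_\tau=\langle\varpi_{\mathbf c}|M_\epsilon|\varpi_{\mathbf d}\rangle,\qquad A_\tau=(Q_\tau-I)/\tau,\qquad\kappa=\tfrac12(|\mathbf c|^2+|\mathbf d|^2).$$

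Each $Q_\tau$ is a contraction on $\mathsf H\otimes\mathsf F_\ell$.

*Step 1: test vectors.* For $u\in\mathsf D$ and $\zeta\in\mathsf D^{\nu_e}$, use (5) and put

$$\delta=\zeta-\mathbf du,\qquad v=K_{cl}u-\mathbf L_{cl}^\dagger\mathbf S_{cl}\zeta+\mathbf c^\dagger\eta-\kappa u .$$

Let $x_\tau=u+\epsilon[0,\xi]+\epsilon^2x$, where $x$ has two photons in the lines. Expand the coherent vectors to second order, and use (A.3) and $M_\epsilon\to M_0$. This gives

$$\langle\varpi_{\mathbf c}|M_\epsilon\big(x_\tau\otimes\varpi_{\mathbf d}+\epsilon[\delta,0]\big)=u+\epsilon[0,\xi]+\tau(v+Tx+y)+o(\tau),$$

where $y$ has two photons and does not depend on $x$. By Lemma A.2 we may choose $x=(I-T)^{-1}y$. Then

$$\langle\varpi_{\mathbf c}|M_\epsilon\big(x_\tau\otimes\varpi_{\mathbf d}+\epsilon[\delta,0]\big)=x_\tau+\tau v+o(\tau). \tag{B.1}$$

*Step 2: use of the core condition.* Fix $f\in\mathsf H$ and $\lambda>\max(|\mathbf c|^2,|\mathbf d|^2)$. Put $\mu=\lambda+\kappa$ and $g=\mu u-K_{cl}u+\mathbf L_{cl}^\dagger\mathbf S_{cl}\zeta$. Identity (2) for the closed loop implies

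$$\mu\|u\|^2+\|\eta\|^2\le\mu^{-1}\|g\|^2+\|\zeta\|^2 .$$

The pairs $(g,\zeta)$ are dense, by the core condition. Hence $(g,\zeta)\mapsto(u,\eta)$ extends to an everywhere defined contraction for these weighted norms.

The affine map $(u,\eta)\mapsto(f+\mathbf c^\dagger\eta,\mathbf du)$ is a strict contraction in the opposite direction. The composition of the two maps therefore has a unique fixed point. Denote its $u$-component by $u_*$. Approximating the fixed point from the dense set, we can choose $(u,\zeta)$ so that

$$\|u-u_*\|,\qquad\|\delta\|,\qquad\|f-\lambda u+v\|$$

are all arbitrarily small. The vector $u_*$ depends only on $f,\lambda,\mathbf c,\mathbf d$ and $\mathbf G_{cl}$.

*Step 3: resolvents.* Put $e_\tau=x_\tau-(\lambda-A_\tau)^{-1}f$, which is bounded as $\tau\to0$. By (B.1),

$$\langle\varpi_{\mathbf c}|M_\epsilon\big(e_\tau\otimes\varpi_{\mathbf d}+\epsilon[\delta,0]\big)=(1+\lambda\tau)e_\tau+\tau(f-\lambda u+v)+o(\tau).$$

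The squared norm of the left side is at most $\|e_\tau\|^2+\tau\|\delta\|^2+2\tau|\mathbf d|\,\|e_\tau\|\,\|\delta\|$. Hence $\bar e=\limsup\|e_\tau\|$ satisfies

$$2\lambda\bar e^2\le\|\delta\|^2+2\bar e\big(|\mathbf d|\,\|\delta\|+\|f-\lambda u+v\|\big).$$

Together with Step 2, this proves that $(\lambda-A_\tau)^{-1}f\to u_*$.

*Step 4: semigroups.* Let $A$ be the set of pairs $(u,v)\in\mathsf H^2$ for which some $x_\tau\to u$ has $A_\tau x_\tau\to v$. This is a dissipative linear relation. Taking $\zeta=\mathbf du$ in (B.1) shows that it extends $K_{cl}^{\mathbf{cd}}-\kappa$ on $\mathsf D$. Being dissipative and densely defined, it is an operator.

By Step 3, $\lambda-A$ is onto, with inverse $f\mapsto u_*$. The Lumer–Phillips theorem shows that $A$ generates a contraction semigroup on $\mathsf H$.

We now use the discrete Trotter–Kato theorem [13, Theorem 1.6.5]. It states that if the $Q_\tau$ are contractions, and each $u\in\operatorname{dom}A$ has approximants $x_\tau\to u$ with $A_\tau x_\tau\to Au$, then $Q_\tau^{\lfloor t/\tau\rfloor}u\to e^{tA}u$ for all $u\in\mathsf H$, uniformly on bounded intervals. Its hypothesis holds by the definition of $A$.

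*Step 5: the network.* Let $t_\tau\to t$, and consider partial matrix elements of $U_\tau(t_\tau)$ between exponential vectors of step functions. Rounding the jump times to multiples of $\tau$ changes these vectors by $o(1)$. By Lemma A.1, a final incomplete step acts as $I+o(1)$ on the resulting vectors.

Step 4 now shows that these matrix elements, applied to $u\in\mathsf H$, converge to time-ordered products of the semigroups $e^{s(A+\kappa)}$. By density and contractivity, $U_\tau(t_\tau)(\Phi\otimes\Omega)$ converges weakly to $W(t)\Phi\otimes\Omega$ for a contraction $W(t)$. The product form gives the composition law, and Step 4 gives the derivative in Definition 3.1. So $W$ is a realization of $\mathbf G_{cl}$. Since $t_\tau\to t$ was arbitrary, the convergence is locally uniform.

Any other realization $W'$ of $\mathbf G_{cl}$ is a network with no lines, for which $U_\tau=W'$. Its limit is determined by the same resolvents $f\mapsto u_*$. Hence $W'=W$.

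Finally, a weak limit of contractions is a strong limit if it is an isometry. Conversely, a strong limit of isometries is an isometry. ∎

## Appendix C. Proof of Theorem 4.4

Call an operator $Y$ *regular* if, for each $r$, the operator $N^rYN^{-r'}$ is bounded for some $r'$. On states with a bounded number of photons, all the coefficients in Lemma A.1 are regular. By continuity, its estimates extend to vectors with all norms $\|\cdot\|_r$ finite. Only finitely many values of $r$ will be needed. Implied constants do not depend on $\tau$, $t$ or the step number.

Write $t=(n+\theta)\tau$ with $0\le\theta<1$, and take the incomplete step first. Let $\psi_k$ and $\Psi_k$ be the ideal and delayed states at time $(k+\theta)\tau$. Let $W_j$ be the expansion coefficients of one step of $W$ with vacuum input. Then

$$\psi_{k+1}=\sum_{j\le3}\epsilon^jW_j\psi_k+O(\epsilon^4)\quad\text{in every norm }\|\cdot\|_r. \tag{C.1}$$

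To see this, expand to order seven. The remainder is $O(\epsilon^8)$ in norm by Lemma A.1, and $O(1)$ in $\|\cdot\|_{2r}$ by (7). Now apply $\|y\|_r^2\le\|y\|\,\|y\|_{2r}$. The same argument applies to shorter steps.

### C.1 The correctors

We construct regular operators $J_j$, which place photons in the lines, and $R_j$, whose range has at least one photon in the incoming bin. With $Z_j=J_j\otimes\Omega+R_j$, we require

$$\sum_{i\le j}M_{j-i}Z_i=\sum_{i\le j}J_iW_{j-i},\qquad j=0,1,2,3 .$$

By (A.3) with $\zeta=0$, the first two equations hold with

$$J_0u=u,\qquad J_1u=[0,\mathbf Xu],\qquad R_0=R_1=0.$$

For $j=2,3$, define successively

$$\begin{aligned}Y_j&=\sum_{i<j}(J_iW_{j-i}-M_{j-i}Z_i),\qquad J_j=\sum_{m\ge0}T^{*m}\langle\Omega|M_0^*Y_j,\\ R_j&=M_0^*(J_j\otimes\Omega+Y_j)-J_j\otimes\Omega .\end{aligned} \tag{C.2}$$

The zero-photon part of $Y_2$ vanishes by (A.3). So $Y_2$ has exactly two photons, and it does not involve $H$. By parity, $Y_3$ has one or three photons.

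Apply Lemma A.2 with $-r$ in place of $r$ and take adjoints. This shows that the series converge to regular operators. They satisfy $J_j=T^*J_j+\langle\Omega|M_0^*Y_j$, which says that $\langle\Omega|R_j=0$. The required equations hold by the definition of $R_j$.

Put $J=\sum_{j\le3}\epsilon^jJ_j$ and $R=\epsilon^2R_2+\epsilon^3R_3$. By Lemma A.1 and (C.1),

$$M_\epsilon(J\psi_k\otimes\Omega+R\psi_k)=J\psi_{k+1}+O(\epsilon^4). \tag{C.3}$$

### C.2 The joint state

Let $\beta=\tau(1+t)$. We may assume $\beta\le1$, since otherwise the left side of (8) is trivially $O(\beta)$.

Put $E_k=\Psi_k-J\psi_k$. Let $M_0^\theta$ be the incomplete step at $\epsilon=0$. The first-order part of (A.3) gives

$$E_0=-\epsilon M_0^\theta(J_1u\otimes\Omega)+O(\epsilon^2). \tag{C.4}$$

Subtracting (C.3) from the exact evolution gives

$$E_{k+1}=M_\epsilon(E_k\otimes\Omega-R\psi_k)+O(\epsilon^4). \tag{C.5}$$

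The two vectors in parentheses are orthogonal, and $M_\epsilon$ is an isometry. Therefore

$$\|E_{k+1}\|=\big(\|E_k\|^2+\|R\psi_k\|^2\big)^{1/2}+O(\epsilon^4).$$

The map $x\mapsto(x^2+c^2)^{1/2}$ is 1-Lipschitz, so iteration yields

$$\|E_k\|=\Big(\tau\|J_1u\|^2+\sum_{j<k}\|R\psi_j\|^2\Big)^{1/2}+O(\beta),\qquad k\le n .$$

In particular, $\|E_k\|=O(\beta^{1/2})$. We have $\|R\psi_j\|^2=\tau^2\|R_2\psi_j\|^2+O(\epsilon^5)$. By (C.1), $\|R_2\psi(s)\|^2$ varies by $O(\epsilon)$ within a step. Hence

$$\|E_n\|^2=\tau\|J_1u\|^2+\tau\int_0^t\|R_2\psi(s)\|^2ds+O(\beta^{3/2}). \tag{C.6}$$

Since $\Psi_n-\psi_n=E_n+\epsilon J_1\psi_n+O(\epsilon^2)$, it remains to bound a cross term. Define

$$\gamma_j=\langle T^{*j}J_1\psi_{n-j},E_{n-j}\rangle .$$

For $j<n$, put $k=n-j-1$ and $y=T^{*j}J_1\psi_k$. By (C.1) and Lemmas A.1 and A.2,

$$T^{*j}J_1\psi_{k+1}=M_\epsilon M_0^*(y\otimes\Omega)+O(\epsilon e^{-\alpha j}).$$

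Take the inner product with (C.5), and use the isometry of $M_\epsilon$ and $\|R\psi_k\|=O(\epsilon^2)$. This gives

$$\gamma_j=\gamma_{j+1}+O(\epsilon\beta^{1/2}e^{-\alpha j}).$$

Also $\gamma_n=O(\epsilon e^{-\alpha n})$. Summing over $j$, we obtain $\gamma_0=O(\epsilon\beta^{1/2}+\epsilon e^{-\alpha n})$. Thus

$$\|\Psi_n-\psi_n\|^2=\|E_n\|^2+\tau\|J_1\psi_n\|^2+O(\beta^{3/2}+\tau e^{-\alpha n}).$$

Since $\|J_1y\|=\|\boldsymbol\ell^{1/2}\mathbf Xy\|$ for every $y$, this and (C.6) prove (8), with $\mathbf C=R_2$.

### C.3 The reduced state

For an operator $s$ on $\mathsf H\otimes\mathsf F_\ell$, define

$$\mathcal M_\epsilon s=\mathrm{tr}_{\rm bin}\,M_\epsilon\big(s\otimes|\Omega\rangle\langle\Omega|\big)M_\epsilon^*,\qquad|s|_r=\|N^rsN^r\|_{\rm tr}.$$

The map $\mathcal M_\epsilon$ is a contraction in trace norm. Say that $s$ has *charge* $q$ if it changes the photon number by $q$. The partial trace $\mathrm{tr}_\ell$ over the lines annihilates operators of nonzero charge. All operators denoted by $s$ below involve a bounded number of photons.

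By Lemma A.1, in trace norm and for some $r$,

$$\mathcal M_\epsilon s=\mathcal M_0s+\epsilon\mathcal M_1s+O(\epsilon^2|s|_r).$$

Here $\mathcal M_0$ preserves charge, and $\mathcal M_1$ changes it by $\pm1$.

If $s$ has nonzero charge, then $(I-\Pi)(\mathcal M_0^js)(I-\Pi)=0$. Every remaining block contains a factor $\Pi$, so Lemma A.2 gives $|\mathcal M_0^js|_r=O(e^{-\alpha j}|s|_r)$ for each $r$. Now use the identity

$$\mathcal M_\epsilon^js=\mathcal M_0^js+\sum_{i<j}\mathcal M_\epsilon^{j-1-i}(\mathcal M_\epsilon-\mathcal M_0)\mathcal M_0^is .$$

For nonzero charge it gives $\|\mathrm{tr}_\ell\mathcal M_\epsilon^js\|_{\rm tr}=O(\epsilon|s|_r)$, uniformly in $j$. If the charge is $\pm2$, then $\mathcal M_1\mathcal M_0^is$ has odd charge, and this estimate can be applied to it in turn. Consequently, for some $r$,

$$\sup_j\|\mathrm{tr}_\ell\mathcal M_\epsilon^js\|_{\rm tr}=\begin{cases}O(\epsilon|s|_r),&\text{odd charge},\\ O(\epsilon^2|s|_r),&\text{charge }\pm2.\end{cases} \tag{C.7}$$

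Let $\sigma_k$ and $\tilde\sigma_k$ be the reduced operators of $\Psi_k$ and $J\psi_k$ on the system and lines. Then $\sigma_{k+1}=\mathcal M_\epsilon\sigma_k$. Since $J_1$ creates one photon, $\mathrm{tr}_\ell\tilde\sigma_n=\rho(t)+O(\epsilon^2)$.

Count photons in the lines and the current bin. By (C.3),

$$M_\epsilon(J\psi_k\otimes\Omega)=J\psi_{k+1}-\epsilon^2p_2-\epsilon^3p_3+O(\epsilon^4),$$

where $p_2$ has two photons and $p_3$ an odd number. Also $J\psi_{k+1}=q_0+\epsilon q_1+O(\epsilon^2)$, where $q_j$ has $j$ photons. Forming reduced operators, and using (C.4) for the initial step, gives

$$\mathcal M_\epsilon\tilde\sigma_k-\tilde\sigma_{k+1}=\epsilon^2s_{2,k}+\epsilon^3s_{3,k}+O(\epsilon^4),\qquad\sigma_0-\tilde\sigma_0=\epsilon s_1+O(\epsilon^2).$$

Here $s_{2,k}$ has charges $\pm2$, while $s_1$ and $s_{3,k}$ have odd charges. By (7), they are uniformly bounded in each norm $|\cdot|_r$.

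Finally, apply $\mathrm{tr}_\ell$ and (C.7) to

$$\sigma_n-\tilde\sigma_n=\mathcal M_\epsilon^n(\sigma_0-\tilde\sigma_0)+\sum_{k<n}\mathcal M_\epsilon^{n-1-k}(\mathcal M_\epsilon\tilde\sigma_k-\tilde\sigma_{k+1}).$$

The result is $O(\epsilon^2+n\epsilon^4)$ in trace norm, which proves (9). ∎

## Appendix D. Proof of Theorem 4.5

We must calculate $\|R_2u\|$. In a series connection, $M_0$ sends the incoming bin to the line through $\mathbf S_1$, and sends the line to the outgoing bin through $\mathbf S_2$. Hence $T=0$ on nonvacuum states. Also, $M_0R_2$ is the part of $J_2\otimes\Omega+Y_2$ with at least one photon in the line.

Let superscripts $x,y\in[0,1]$ indicate the photon on whose channel index a matrix acts. Write $\mathbf L_{cl}=\mathbf L_2+\mathbf S_2\mathbf L_1$ and

$$C=[\mathbf L_1^y,\mathbf L_2^x]+[\mathbf L_1^y,\mathbf S_2^x]\,\mathbf L_1^x ,$$

whose entries are (11). We evaluate $Y_2=J_0W_2+J_1W_1-M_2Z_0-M_1Z_1$ by the rule in Lemma A.1.

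*Both photons in the outgoing bin, $x<y$.* The amplitude is

$$\mathbf L_{cl}^y\mathbf L_{cl}^x-\mathbf L_2^y\mathbf L_2^x-\mathbf L_2^y\mathbf S_2^x\mathbf L_1^x-\mathbf S_2^y\mathbf L_2^x\mathbf L_1^y=\mathbf S_2^y\big(C+\mathbf S_2^x\mathbf L_1^y\mathbf L_1^x\big).$$

By (C.2), $J_2=(\mathbf S_2^x)^\dagger C+\mathbf L_1^y\mathbf L_1^x$.

*Both photons in the line, $x<y$.* The amplitude of $Y_2$ is $-\mathbf L_1^y\mathbf L_1^x$. So the amplitude of $J_2\otimes\Omega+Y_2$ is $(\mathbf S_2^x)^\dagger C$. The triangle $x<y$ has area $\frac12$, and the contribution to $\|R_2u\|^2$ is $\frac12\|Cu\|^2$.

*Photon $x$ in the outgoing bin and photon $y$ in the line.* The amplitude is

$$\mathbf L_1^y\mathbf L_{cl}^x-\begin{cases}\mathbf L_1^y\mathbf L_2^x+\mathbf L_1^y\mathbf S_2^x\mathbf L_1^x,&x<y,\\ \mathbf L_2^x\mathbf L_1^y+\mathbf S_2^x\mathbf L_1^y\mathbf L_1^x,&y<x.\end{cases}$$

This equals $0$ for $x<y$ and $C$ for $y<x$. It contributes another $\frac12\|Cu\|^2$.

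Thus $\|R_2u\|^2=\sum_{j,k}\|C_{jk}u\|^2$, as required. ∎

## Appendix E. Proof of Proposition 3.2

Let $P_k$ be the spectral projection of $N$ onto $[1,k]$. Compress each coefficient of the Hudson–Parthasarathy equation to $P_k\mathsf H$. The compressed coefficients are bounded, so the equation has a unique cocycle solution $V_k$ [16, 17]. They satisfy (2) with $\le$ in place of equality, so the Itô formula shows that $V_k$ is contractive.

For $u\in\mathsf D$ and a step function $f$, put

$$\Phi_k(t)=V_k(t)P_ku\otimes|f1_{[0,t]}\rangle,\qquad\mathcal A=K-\mathbf L^\dagger\mathbf Sf(t),\qquad\mathcal B=\mathbf L+\mathbf Sf(t).$$

For $Y=N^{2r}$ with $r\ge0$, the Itô formula gives

$$\frac d{dt}\langle\Phi_k,Y\Phi_l\rangle=\langle P_k\mathcal A\Phi_k,Y\Phi_l\rangle+\langle\Phi_k,YP_l\mathcal A\Phi_l\rangle+\langle P_k\mathcal B\Phi_k,YP_l\mathcal B\Phi_l\rangle .$$

Taking $k=l$ and using (3), we see that each $\|\Phi_k\|_r$ is bounded on bounded intervals, uniformly in $k$. When $f=0$, the bound is the one stated in the proposition.

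Now take $Y=I$ and $l\ge k$. Since $\|(I-P_k)y\|\le\|y\|_1/k$, the projections can be removed at a cost $O(1/k)$. By (2), both $\Delta=\Phi_k$ and $\Delta=\Phi_k-\Phi_l$ satisfy

$$\frac d{dt}\|\Delta\|^2=|f(t)|^2\|\Delta\|^2+O(1/k).$$

So $V_k(t)P_k$ converges strongly to a contraction $V(t)$ that preserves the norms of a total set of vectors. The kernel of $I-V(t)^*V(t)$ is a closed subspace containing that set, so $V(t)$ is an isometry.

The composition law and the moment bounds pass to the limit. So does the integrated form of the derivative condition in Definition 3.1, because $P_kK^{\mathbf{cd}}P_ku\to K^{\mathbf{cd}}u$. Finally, the moment bounds show that the semigroup $\langle\Omega|V(t)|\Omega\rangle$ preserves $\mathsf D$. A dense invariant subspace of a generator's domain is a core. ∎
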